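\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Da}{\mathcal{D}_a^{\lambda}(\mathbb{C}_+)}

\begin{document}

\title{Universal general Dirichlet series via Runge's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mouze has shown that, when $\lambda_{n+1}-\lambda_n\to0$, there are Dirichlet series $\sum_{n\geq1}a_ne^{-\lambda_ns}$, absolutely convergent for $\Re(s)>0$, whose partial sums are universal on $\{\Re(s)\leq0\}$. We prove the underlying approximation theorem directly, in about a page. Runge's theorem gives an approximant whose exponents lie in an arithmetic progression, and Lagrange's formula moves these exponents onto $(\lambda_n)$. Neither duality nor the theory of entire functions of exponential type is needed. We also give short proofs of Mouze's companion results on Riesz means and restricted universality.
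\end{abstract}

\maketitle

\section{Introduction}

Fix a \emph{frequency} $\lambda=(\lambda_n)$, that is, real numbers $0\leq\lambda_1<\lambda_2<\cdots$ tending to infinity. For a general Dirichlet series $f=\sum_{n\geq1}a_ne^{-\lambda_ns}$ and $\sigma>0$, write
\[
D_n(f)(s)=\sum_{k=1}^na_ke^{-\lambda_ks},\qquad \|f\|_\sigma=\sum_{n\geq1}|a_n|e^{-\lambda_n\sigma}.
\]
The series for which all these norms are finite are those converging absolutely on $\C_+=\{\Re(s)>0\}$. They form a separable Fr\'echet space $\Da$, in which the balls of the norms $\|\cdot\|_\sigma$ are a base of the topology. A \emph{Dirichlet polynomial} is a finite linear combination of the functions $e^{-\lambda_ns}$. We put $\overline{\C_-}=\{\Re(s)\leq0\}$ and, for $T>0$,
\[
Q_T=\{s\in\C:\ -T\leq\Re(s)\leq0,\ |\Im(s)|\leq T\}.
\]

For compact $K\subset\C$, let $A(K)$ be the space of functions continuous on $K$ and holomorphic in its interior. A sequence of entire functions is \emph{universal on} $E\subset\C$ if, whenever $K\subset E$ is compact with connected complement, each $g\in A(K)$ is the uniform limit on $K$ of a subsequence. A series $f\in\Da$ is \emph{universal} if $(D_n(f))$ is universal on $\overline{\C_-}$.

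The model for this notion is the universal Taylor series of Luh \cite{Luh}, Chui and Parnes \cite{CP} and Nestoridis \cite{Nes}; see \cite{BGNP} for the general theory. For $\lambda_n=\log n$, Bayart \cite{Bay} obtained universality on a restricted class of compact sets, and Aron, Bayart, Gauthier, Maestre and Nestoridis \cite{ABGMN} removed the restriction. Mouze \cite{Mouze} recently treated every frequency such that
\begin{equation}\label{gap}
\lambda_{n+1}-\lambda_n\longrightarrow0.
\end{equation}
This covers $\lambda_n=\log n$, the logarithms of the primes, and $\lambda_n=n^a$ for $0<a<1$. His main result is a simultaneous approximation theorem, together with the generic existence of universal series that follows from it \cite[Theorems 2.4 and 2.5]{Mouze}. These are Theorems \ref{approx} and \ref{existence} below.

Both \cite{ABGMN} and \cite{Mouze} argue by duality. In \cite{Mouze}, the Hahn--Banach and Riesz theorems turn a functional on $A(K)$ into a measure, and a quoted result bounds from below the growth of its Laplace transform. Two lemmas on entire functions of exponential type carry this bound over to the points $\lambda_n$, and the bipolar theorem concludes. The two lemmas could be traded for a Cartwright-type theorem such as \cite[Theorem 7]{BU}, but that moves their content into the citation and leaves the other steps in place.

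Here we build the approximating Dirichlet polynomial instead. If the exponents are allowed to be $0,1/T,2/T,\dots$, then the substitution $z=e^{-s/T}$ reduces the problem on $Q_T$ to Runge's theorem for a disc and an annular sector. It remains to replace each $e^{-ks/T}$ by a Dirichlet polynomial with exponents in $\lambda$. The textbook error bound for Lagrange interpolation does this with an exponentially small error, and the errors add up to a geometric series. To our knowledge this reduction to power series is new, even for $\lambda_n=\log n$.

Its two ingredients have precedents. Applying Runge's theorem to a disc together with a compact set outside it is the usual way to construct universal Taylor series. Interpolation in the exponent appears in proofs of M\"untz's theorem \cite[Section 2.4]{Alm}. The choice of a number $N$ of nodes proportional to the exponent, and the bound $4^N$ for the sum of the weights, come from the proof of \cite[Lemma 2.2]{Mouze}. We apply them to the explicit function $t\mapsto e^{-ts}$, for which the remainder can be read off at once. No result of \cite{Mouze} or \cite{ABGMN} is assumed.

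Section \ref{main} contains the whole proof of the main result. Section \ref{further} is a complement, in which we reprove the two other results of \cite{Mouze}, on Riesz means and on universality restricted to a strip.

\section{Construction of universal general Dirichlet series}\label{main}

We rely on two classical facts. The first is Mergelyan's theorem: if $K$ is compact with connected complement, then the polynomials are dense in $A(K)$ \cite[Theorem 20.5]{Rudin}. The special case of functions holomorphic near $K$ is Runge's theorem.

The second is the error bound for Lagrange interpolation. If $x<t_1<\dots<t_N$ and $u$ is of class $C^N$ on $[x,t_N]$, then
\begin{equation}\label{lagrange}
\Big|u(x)-\sum_{j=1}^N\ell_ju(t_j)\Big|\leq\frac{\max_{[x,t_N]}|u^{(N)}|}{N!}\prod_{j=1}^N(t_j-x),
\qquad\text{where }\ \ell_j=\prod_{i\neq j}\frac{t_i-x}{t_i-t_j}.
\end{equation}
For real-valued $u$ this follows from Rolle's theorem \cite[Theorem 3.1.1]{Davis}. Since the $\ell_j$ are real, the complex case follows by considering $\Re(\omega u)$ with $|\omega|=1$.

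We begin by approximating a single exponential.

\begin{lemma}\label{one}
Assume \eqref{gap} and let $R,\sigma>0$. There is a constant $C$ such that, for every $x\geq0$, some Dirichlet polynomial $P_x$ satisfies
\[
\|P_x\|_\sigma+\sup_{|s|\leq R}|P_x(s)-e^{-xs}|\leq Ce^{-\sigma x/2}.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ so small that $q:=2R\delta e^{2R\delta}$ satisfies $q^{\sigma/4}\leq e^{-R-\sigma}$. By \eqref{gap}, there is $x_0>0$ such that every interval of length $\delta$ in $[x_0,\infty)$ contains a term of $\lambda$. For $x<x_0$ we take $P_x=0$, which is allowed if $C\geq e^{(R+\sigma)x_0}$.

Let $x\geq x_0$ and $N=\lceil\sigma x/4\rceil$. For $j=1,\dots,N$, pick a term $t_j$ of $\lambda$ in $[x+(2j-1)\delta,\,x+2j\delta]$. With $\ell_j$ as in \eqref{lagrange}, put
\[
P_x(s)=\sum_{j=1}^N\ell_je^{-t_js}.
\]
Since $0<t_i-x\leq2i\delta$ and $|t_i-t_j|\geq|i-j|\delta$, we have
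\[
|\ell_j|\leq\prod_{i\neq j}\frac{2i}{|i-j|}=2^{N-1}\binom Nj,
\qquad\text{so}\qquad
\|P_x\|_\sigma\leq4^Ne^{-\sigma x}\leq4e^{-\sigma x/2}.
\]
For $|s|\leq R$, inequality \eqref{lagrange} with $u(t)=e^{-ts}$ gives
\[
|P_x(s)-e^{-xs}|\leq\frac{R^Ne^{R(x+2N\delta)}}{N!}\,(2\delta)^NN!=q^Ne^{Rx}\leq e^{-\sigma x}.
\]
Thus any $C\geq5$ works for $x\geq x_0$.
\end{proof}

Runge's theorem now yields the simultaneous approximation.

\begin{theorem}\label{approx}
Assume \eqref{gap}. Suppose that $K\subset\overline{\C_-}$ is compact with connected complement, that $g\in A(K)$ and that $f\in\Da$. For all $\sigma,\varepsilon>0$, some Dirichlet polynomial $h$ satisfies
\[
\sup_K|h-g|<\varepsilon\qquad\text{and}\qquad\|h-f\|_\sigma<\varepsilon.
\]
\end{theorem}

\begin{proof}
Choose $T$ with $K\subset Q_T$, and put $\rho=e^{-\sigma/(4T)}<1$. Let $C$ and $P_x$ be given by Lemma \ref{one} with $R=2T$, and let $\eta>0$. Take a partial sum $f_0$ of $f$ with $\|f-f_0\|_\sigma\leq\eta$ and then, by Mergelyan's theorem, a polynomial $G$ with $\sup_K|f_0+G-g|\leq\eta$.

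The map $z=e^{-s/T}$ sends $Q_T$ onto the annular sector $S=\{1\leq|z|\leq e,\ |\arg z|\leq1\}$, and its inverse is $s=-T\log z$. The sector $S$ and the disc $\{|z|\leq\rho\}$ are disjoint, and their union has connected complement. So Runge's theorem provides a polynomial $p(z)=\sum_{k=0}^dc_kz^k$ such that
\[
|p(z)-G(-T\log z)|\leq\eta\quad(z\in S),\qquad\qquad|p(z)|\leq\eta\quad(|z|\leq\rho).
\]
The first inequality says that $|p(e^{-s/T})-G(s)|\leq\eta$ on $Q_T$. The second gives $|c_k|\leq\eta\rho^{-k}$, by Cauchy's estimates.

Set $P=\sum_{k=0}^dc_kP_{k/T}$. At $x=k/T$ the bound in Lemma \ref{one} equals $C\rho^{2k}$, and therefore
\[
\|P\|_\sigma+\sup_{s\in Q_T}|P(s)-p(e^{-s/T})|\leq\sum_{k=0}^d\eta\rho^{-k}\cdot C\rho^{2k}\leq\frac{C\eta}{1-\rho}.
\]
For $h=f_0+P$, both $\sup_K|h-g|$ and $\|h-f\|_\sigma$ are thus at most $\big(2+\frac{C}{1-\rho}\big)\eta$. As $C$ and $\rho$ do not depend on $\eta$, this is less than $\varepsilon$ when $\eta$ is small.
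\end{proof}

Universal series are obtained from Theorem \ref{approx} by the standard arguments of \cite{Bay,BGNP}. These are omitted in \cite{Mouze}, and we include them for completeness.

\begin{theorem}\label{existence}
Assume \eqref{gap}. The universal series form a dense $G_\delta$ subset of $\Da$. Moreover, there is a dense linear subspace of $\Da$ all of whose nonzero elements are universal.
\end{theorem}

\begin{proof}
Enumerate as $(G_k)$ the polynomials with coefficients in $\mathbb Q+i\mathbb Q$. For an infinite set $I\subset\N$, let
\[
\mathcal U(I)=\bigcap_{k,m\geq1}\ \bigcup_{n\in I,\ n\geq m}\Big\{f\in\Da:\ \sup_{Q_m}|D_n(f)-G_k|<\frac1m\Big\}.
\]
Every compact subset of $\overline{\C_-}$ lies in $Q_m$ for large $m$. Hence, by Mergelyan's theorem, $f\in\mathcal U(I)$ exactly when $(D_n(f))_{n\in I}$ is universal on $\overline{\C_-}$. Each union above is open, because the coefficients of $f$ depend continuously on $f$. It is dense by Theorem \ref{approx}, because a Dirichlet polynomial $h$ satisfies $D_n(h)=h$ for large $n$. By Baire's theorem $\mathcal U(I)$ is a dense $G_\delta$ set, and $I=\N$ gives the first assertion.

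Let $(V_j)_{j\geq1}$ be a base of nonempty open sets of $\Da$, and let $I_0=\N$. Choose inductively $f_j\in V_j\cap\mathcal U(I_{j-1})$, and then an infinite set $I_j\subset I_{j-1}$ along which $D_n(f_j)\to0$ uniformly on every $Q_m$. The span of the $f_j$ is dense. A nonzero element of it has the form $f=\alpha_1f_1+\dots+\alpha_Jf_J$ with $\alpha_J\neq0$. Along $I_{J-1}$, the partial sums of $f_1,\dots,f_{J-1}$ tend to $0$ on every $Q_m$, while those of $\alpha_Jf_J$ are universal. So $f$ is universal.
\end{proof}

\begin{remark}
The two hypotheses act separately. Condition \eqref{gap} is used only in Lemma \ref{one}, and only to make the gaps eventually smaller than one number $\delta$, which depends on $R$ and $\sigma$. The inclusion $K\subset\overline{\C_-}$ serves only to keep the sector away from the disc.
\end{remark}

\section{Two further properties}\label{further}

\subsection{Riesz means}

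For an integer $j\geq0$, the typical means of order $j$ of $f=\sum_{n\geq1}a_ne^{-\lambda_ns}$ are
\[
R_n^j(f)(s)=\sum_{r=1}^n\Big(1-\frac{\lambda_r}{\lambda_{n+1}}\Big)^ja_re^{-\lambda_rs}.
\]
The next statement is \cite[Theorem 3.3]{Mouze}. Since $R_n^0(f)=D_n(f)$, it shows that the means of every order of a universal series are universal. As in \cite{Mouze}, we write the means as derivatives and use Cauchy's estimates, but an explicit multiplier takes the place of harmonic measure.

\begin{theorem}\label{riesz}
Let $\lambda$ be any frequency, let $f\in\Da$, and suppose that $(R_n^k(f))_n$ is universal on $\overline{\C_-}$ for some integer $k\geq0$. Let $K\subset\overline{\C_-}$ be compact with connected complement and let $g\in A(K)$. Then there is one increasing sequence of indices along which $R_n^j(f)\to g$ uniformly on $K$ for every integer $j\geq k$.
\end{theorem}

\begin{proof}
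By Mergelyan's theorem and a diagonal choice of indices, we may suppose that $g$ is a polynomial and that $K=Q_T$. Let $n\to\infty$ along a sequence for which $u_n:=R_n^k(f)-g$ tends to $0$ uniformly on $Q_{T+2}$. Write $L=\lambda_{n+1}$, and take $n$ so large that $L\geq1$. On $\{\Re(s)\geq0\}$ we have $|R_n^k(f)|\leq\|f\|_{1/2}\,e^{L/2}$.

On the boundary of the half-disc $\{|w|\leq1,\ \Re(w)\geq0\}$, the quantity $\Re(w^2-2w)$ is at most $0$ on the diameter and at most $-1$ on the arc. For real $y$ with $|y|\leq T+1$, the maximum principle therefore gives, throughout the half-disc,
\[
\big|u_n(iy+w)e^{L(w^2-2w)}\big|\leq\varepsilon_n:=\sup_{Q_{T+2}}|u_n|+e^{-L}\Big(\|f\|_{1/2}\,e^{L/2}+\sup_{|s|\leq T+2}|g(s)|\Big),
\]
and $\varepsilon_n\to0$. Taking $w\in[0,1/L]$, we see that $|u_n|\leq e^2\varepsilon_n$ on every disc of radius $1/L$ centred in $Q_T$. By Cauchy's estimates, $L^{-l}u_n^{(l)}\to0$ uniformly on $Q_T$ for each $l\geq0$. Hence
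\[
R_n^j(f)=\Big(1+\frac1L\frac{d}{ds}\Big)^{j-k}(u_n+g)\longrightarrow g\qquad\text{uniformly on }Q_T.\qedhere
\]
\end{proof}

\subsection{Universality restricted to a strip}

The last statement is \cite[Theorem 3.8]{Mouze}, an analogue of a theorem of Kahane and Melas \cite{KM} on power series. Following \cite{Mouze}, we thin out the frequency and perturb a universal series. Choosing the perturbation at random removes the need for a covering argument.

\begin{theorem}\label{restricted}
Assume \eqref{gap} and let $\sigma<0$. For some $f\in\Da$, the sequence $(D_n(f))$ is universal on $\{\sigma\leq\Re(s)\leq0\}$ and tends to infinity Lebesgue-almost everywhere on $\{\Re(s)<\sigma\}$.
\end{theorem}

\begin{proof}
Let $\nu_j$ be the least term of $\lambda$ that is at least $\sqrt j$. Then $\nu_j-\sqrt j\to0$, so the distinct values of $(\nu_j)$ form a frequency that satisfies \eqref{gap} and has $n$th term at least $\sqrt n$. Inserting zero coefficients in a series merely repeats its partial sums. We may therefore assume that $\lambda_n\geq\sqrt n$.

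Let $f_0$ be a universal series, let $(\omega_n)$ be independent random variables uniformly distributed in the unit disc, and put
\[
f=f_0+v,\qquad v(s)=\sum_{n\geq1}\omega_nn^{-2}e^{\lambda_n(\sigma-s)}.
\]
The series $v$ converges absolutely and uniformly on $\{\Re(s)\geq\sigma\}$. So $f\in\Da$, and $v\in A(K)$ for every compact subset $K$ of the strip. If $D_n(f_0)\to g-v$ uniformly on $K$ along a subsequence, then $D_n(f)\to g$ along it. Thus $(D_n(f))$ is universal on the strip for every value of $(\omega_n)$.

Now fix $s$ with $a:=\sigma-\Re(s)>0$. Given $\omega_1,\dots,\omega_{n-1}$, the value $D_n(f)(s)$ is uniformly distributed in a disc of radius $n^{-2}e^{a\lambda_n}$. Comparing areas, we get
\[
\mathbb P\big(|D_n(f)(s)|\leq n\big)\leq n^6e^{-2a\sqrt n}.
\]
These probabilities are summable, so $D_n(f)(s)\to\infty$ almost surely, by the Borel--Cantelli lemma. By Fubini's theorem, for almost every $(\omega_n)$ this holds at almost every $s$ with $\Re(s)<\sigma$.
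\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} J. M. Almira, \emph{M\"untz type theorems I}, arXiv:0710.3570.

\bibitem{ABGMN} R. M. Aron, F. Bayart, P. M. Gauthier, M. Maestre and V. Nestoridis, \emph{Dirichlet approximation and universal Dirichlet series}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4449--4464; arXiv:1608.06457.

\bibitem{Bay} F. Bayart, \emph{Topological and algebraic genericity of divergence and universality}, Studia Math. \textbf{167} (2005), 161--181.

\bibitem{BGNP} F. Bayart, K.-G. Grosse-Erdmann, V. Nestoridis and C. Papadimitropoulos, \emph{Abstract theory of universal series and applications}, Proc. London Math. Soc. (3) \textbf{96} (2008), 417--463.

\bibitem{BU} N. Blank and A. Ulanovskii, \emph{On Cartwright's theorem}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4221--4230; arXiv:1603.09585.

\bibitem{CP} C. K. Chui and M. N. Parnes, \emph{Approximation by overconvergence of a power series}, J. Math. Anal. Appl. \textbf{36} (1971), 693--696.

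\bibitem{Davis} P. J. Davis, \emph{Interpolation and Approximation}, Dover, New York, 1975.

\bibitem{KM} J.-P. Kahane and A. Melas, \emph{Restricted universality of power series}, Bull. London Math. Soc. \textbf{33} (2001), 543--552.

\bibitem{Luh} W. Luh, \emph{Approximation analytischer Funktionen durch \"uberkonvergente Potenzreihen und deren Matrix-Transformierten}, Mitt. Math. Sem. Giessen \textbf{88} (1970).

\bibitem{Mouze} A. Mouze, \emph{Universality of general Dirichlet series with respect to partial sums}, arXiv:2611.38073 (2026).

\bibitem{Nes} V. Nestoridis, \emph{Universal Taylor series}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 1293--1306.

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\end{thebibliography}

\end{document}
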